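# Projective invariance of second-order Hamiltonian operators is a change of basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vergallo and Vitolo proved that second-order homogeneous Hamiltonian operators in $n$ components are invariant under projective reciprocal transformations, and that they correspond equivariantly to three-forms in dimension $n+1$. We prove both statements by one short argument. A field $u(x)$ is the slope of a curve in an $(n+1)$-dimensional vector space. A projective reciprocal transformation is a change of basis in that space, and the Poisson bracket has a formula that involves no basis. The same argument gives the invariance of the Doyle–Potëmin form in every order.

## 1. The theorem

We work locally over $\mathbb K=\mathbb R$ or $\mathbb C$, with smooth or holomorphic densities respectively. Latin indices run over $1,\dots,n$, Greek indices run over $0,\dots,n$, and repeated indices are summed.

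A local functional $F=\int f(u,u_x,u_{xx},\dots)\,dx$ is a form $f\,dx$ of finite differential order, taken modulo total derivatives. We write $F_i=\delta F/\delta u^i$. A matrix differential operator $P$ defines the bracket
$$\{F,H\}_P=\int F_i\,P^{ij}H_j\,dx .$$

**The operators.** By Potëmin [P] and Doyle [D], the second-order homogeneous Hamiltonian operators with nondegenerate leading coefficient are, in flat coordinates, exactly the operators
$$P^{ij}=\partial_x\circ g^{ij}\circ\partial_x,\qquad (g^{ij})=(g_{ij})^{-1},\qquad g_{ij}=T_{ijk}u^k+g^0_{ij},\tag{1}$$
where $T$ and $g^0$ are constant and totally skew-symmetric. As in [VV], the theorem concerns this canonical form.

Let $V=\mathbb K^{n+1}$, with standard basis $e_0,\dots,e_n$. The data $(T,g^0)$ are exactly the components $\omega_{ijk}=T_{ijk}$ and $\omega_{ij0}=g^0_{ij}$ of a three-form $\omega\in\Lambda^3V^*$. In these terms
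$$g_{ij}=\omega(e_i,\,e_j,\,e_0+u^ke_k).\tag{2}$$
Call $\omega$ *admissible* if $\det g\not\equiv0$, and denote the operator (1) by $P_\omega$. The leading coefficient of $P_\omega$ determines $g$, and hence $\omega$. So $\omega\mapsto P_\omega$ is a bijection from admissible three-forms to the operators (1).

**The transformations.** A matrix $a=(a^\lambda_\mu)\in GL_{n+1}(\mathbb K)$ defines the projective reciprocal transformation
$$\tilde u^i=\frac{a^i_ju^j+a^i_0}{A},\qquad d\tilde x=A\,dx,\qquad A=a^0_ju^j+a^0_0 .\tag{3}$$
We work where $A\ne0$ and $\det g\neq0$. Using $\partial_x=A\,\partial_{\tilde x}$, every functional $F$ can be rewritten as $\tilde F=\int\tilde f(\tilde u,\tilde u_{\tilde x},\dots)\,d\tilde x$, where $\tilde f\,d\tilde x=f\,dx$. The transformation *takes $P$ to $\tilde P$* if
$$\{F,H\}_P=\{\tilde F,\tilde H\}_{\tilde P}\quad\text{for all local functionals }F,H.$$

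**Theorem** ([VV, Theorems 1 and 2]). *Let $\omega$ be admissible, let $a\in GL_{n+1}(\mathbb K)$, and define $\tilde\omega$ by*
$$\tilde\omega(aX,aY,aZ)=\omega(X,Y,Z).$$
*Then $\tilde\omega$ is admissible, and the transformation (3) takes $P_\omega$ to $P_{\tilde\omega}$.*

*Thus projective reciprocal transformations preserve the class (1), and the bijection with three-forms is equivariant.*

## 2. Earlier proofs, and what is new

Invariance under (3) was discovered for third-order operators by Ferapontov, Pavlov and Vitolo [FPV]. I know of two proofs that cover order two.

* **Vergallo and Vitolo [VV]** make three calculations. They first expand the pull-back of $g_{ij}\,du^i\wedge du^j$ and check that its coefficients are totally skew-symmetric. They then reduce to the maps $\tilde u=u/A$ and transform the bracket of two densities depending only on $u$, using two cancellation identities. A third calculation identifies the resulting law with that of a three-form.

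* **Lorenzoni, Shadrin and Vitolo [LSV, Theorem 5.1]** prove that the form $\partial_x\circ Q\circ\partial_x$ is preserved in every order. They first derive a general change-of-variables formula, which here reads
$$\tilde P=A^{-1}\mathcal D P\mathcal D^*,\qquad \mathcal D^i_j=A\frac{\partial\tilde u^i}{\partial u^j}-(\partial_x\tilde u^i)\,\partial_x^{-1}\circ\frac{\partial A}{\partial u^j}.$$
The nonlocal terms must then be shown to cancel. Their theorem does not give the transformation law of $(T,g^0)$.

The later papers [GGV1, GGV2, CV] quote these results.

What is new here is the proof. It treats $x$ and the potentials of $u$ as coordinates of a single curve. It needs no Jacobian, no nonlocal operator, no transformation formula for variational derivatives or operators, and no reduction to special transformations. Its ingredients are integration by parts and the fact that an integral along a curve does not depend on the parametrization. Invariance and equivariance follow from the same identity, (7) below, for densities of any order.

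The ingredients have precedents. Potential coordinates are standard for these operators [M, VV], and Mokhov [M] relates closed three-forms to symplectic structures on loop spaces. The projective nature of reciprocal transformations of conservation laws is due to Agafonov and Ferapontov [AF]. The integral along the curve of the form $\sigma$ used below is the transgression of $\omega$ [B]. For $n=2$ it is the Marsden–Weinstein form on space curves [MW]. No result of these works is used in the proof.

## 3. Proof of the theorem

**Step 1. The transformation is a change of basis.**

Let $\gamma(s)$ be a smooth curve in $V$, with $s$ in a compact real interval. A dot denotes $d/ds$. Write $\gamma=x\,e_0+b^ie_i$ and suppose that $\dot x\neq0$. Put $\partial_x=\dot x^{-1}\,d/ds$ and $u^i=\partial_xb^i$, so that
$$d\gamma=(e_0+u^ie_i)\,dx.\tag{4}$$
Every finite jet $(u,u_x,u_{xx},\dots)$ occurs along such a curve: take $x=s$ and $b$ polynomial. So an identity between densities may be checked along curves.

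Take the second basis $\tilde e_\lambda=a^{-1}e_\lambda$. Substituting $e_\mu=a^\lambda_\mu\tilde e_\lambda$ in (4) gives
$$d\gamma=\big(A\,\tilde e_0+(a^i_ju^j+a^i_0)\,\tilde e_i\big)\,dx=(\tilde e_0+\tilde u^i\tilde e_i)\,d\tilde x .$$
Thus $(x,u)$ and $(\tilde x,\tilde u)$ describe the same curve in two bases. Likewise, $\tilde\omega_{\lambda\mu\nu}$ are the components of $\omega$ in the second basis. Finally, $H$ and $\tilde H$ give the same function of the curve:
$$H[\gamma]=\int_\gamma h\,dx=\int_\gamma\tilde h\,d\tilde x .$$

**Step 2. Two objects that involve no basis.**

At each point of the curve let $N=V/\mathbb K\dot\gamma$. Since $\omega$ is alternating,
$$\sigma=\omega(\,\cdot\,,\,\cdot\,,\dot\gamma)$$
is a two-form on $N$.

Let $E_H(s)\in V^*$ be the Euler–Lagrange covector of $H[\gamma]$. It is determined by
$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}H[\gamma+\varepsilon Y]=\int E_H(Y)\,ds$$
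for all smooth $Y(s)\in V$ that vanish near the endpoints.

For a real function $\varphi$ vanishing near the endpoints, $\gamma+\varepsilon\varphi\dot\gamma$ agrees to first order with $\gamma(s+\varepsilon\varphi(s))$. This is a reparametrization, so it does not change $H$. Hence $E_H(\dot\gamma)=0$, that is, $E_H\in N^*$.

**Step 3. Their components give the bracket.**

Since $\dot x\ne0$, the vectors $e_1,\dots,e_n$ form a basis of $N$. By (2) and (4),
$$\sigma(e_i,e_j)=\dot x\,g_{ij}.\tag{5}$$
In particular, $g$ is invertible exactly where $\sigma$ is nondegenerate.

A variation $Y=Y^ie_i$ leaves $x$ fixed and changes $u^i$ by $\varepsilon\,\partial_xY^i$. The first variation of $H$ is therefore $\int H_i\,\partial_xY^i\,dx=-\int Y^i\,\partial_xH_i\,dx$. So
$$E_H(e_i)=-\dot x\,\partial_xH_i.\tag{6}$$

Let $\sigma^{-1}$ be the bilinear form on $N^*$ inverse to $\sigma$. By (5) and (6),
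$$\boxed{\;g^{ij}\,(\partial_xF_i)(\partial_xH_j)\,dx=\sigma^{-1}(E_F,E_H)\,ds.\;}\tag{7}$$
After one integration by parts, the integral of the left side is $-\{F,H\}_{P_\omega}$. The right side involves no basis.

By Step 1, Step 3 applies equally in the basis $\tilde e_\lambda$, with the same $\sigma$, $E_F$ and $E_H$. It shows that the matrix $\tilde g(\tilde u)$ associated with $\tilde\omega$ is invertible, and that
$$\{F,H\}_{P_\omega}=\{\tilde F,\tilde H\}_{P_{\tilde\omega}}.\qquad\blacksquare$$

## 4. Complements

The proof is complete. This section shows that it also recovers the related results of [VV] and [LSV].

### Operators of any order

Put $M^i_j=a^i_j-\tilde u^ia^0_j$. In $N$ we have $\tilde e_0=-\tilde u^i\tilde e_i$, and therefore
$$e_j=M^i_j\,\tilde e_i\quad\text{in }N.\tag{8}$$
The matrix $M$ is invertible, because it relates two bases of $N$.

**Proposition** (cf. [LSV, Theorem 5.1]). *Let $Q$ be any matrix differential operator whose coefficients depend on $u,u_x,\dots$. The transformation (3) takes $\partial_x\circ Q\circ\partial_x$ to $\partial_{\tilde x}\circ\tilde Q\circ\partial_{\tilde x}$, where*
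$$\tilde Q^{ij}=M^i_k\circ Q^{kl}\circ M^j_lA .$$

*Proof.* The derivation of (6) did not use $\omega$. Apply $E_H$ to (8) and use (6) in both bases. This gives $\partial_xH_l=M^j_lA\,\partial_{\tilde x}\tilde H_j$, and the same holds for $F$. Hence
$$(\partial_xF_k)\,Q^{kl}(\partial_xH_l)\,dx=(\partial_{\tilde x}\tilde F_i)\,\tilde Q^{ij}(\partial_{\tilde x}\tilde H_j)\,d\tilde x .$$
The integrals of the two sides are the negatives of the two brackets. $\blacksquare$

Since $M$ and $A$ depend only on $u$ and are invertible, the order, homogeneity and nondegeneracy of $Q$ are preserved. Skew-symmetry and the Jacobi identity are preserved because the brackets coincide. In particular, the invariance of Hamiltonian operators of the form $\partial_x\circ Q\circ\partial_x$ does not depend on the Doyle–Potëmin formula for $g_{ij}$.

### The conformal factor

By (5) and (8), $g=A\,M^{\mathsf T}\tilde gM$. Differentiating (3) gives $d\tilde u=A^{-1}M\,du$. Therefore
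$$\tilde g_{ij}\,d\tilde u^i\wedge d\tilde u^j=A^{-3}\,g_{ij}\,du^i\wedge du^j,$$
which is [VV, Corollary 5]. In [VV, Lemma 7] the factor $A^{-3}$ is also carried into the law for the three-form. The theorem shows that it is not needed there: the constant form $\omega$ transforms exactly as a tensor.

### Classification

The bracket determines $\omega$. Indeed, for $i\neq j$ take $F=\frac12\int(u^i)^2dx$ and $H=\frac12\int(u^j)^2dx$. Their bracket is $-\int g^{ij}u^i_xu^j_x\,dx$, with no summation. The coefficient of $u^j_{xx}$ in its variational derivative with respect to $u^i$ is $g^{ij}$.

So (3) takes $P_\omega$ to $P_{\omega'}$ if and only if $\omega'=\tilde\omega$. The equivalence classes of operators (1) are therefore the $GL_{n+1}$-orbits of admissible three-forms. If one requires $\det a=1$, as in [VV], they are the $SL_{n+1}$-orbits.

## 5. A remark on scope

Section 3 of [VV], summarized in Theorem 3 there, studies the systems $u_t=W(u)_x$ with $W=g^{-1}(Su+B)$, where $S$ is a constant skew-symmetric matrix and $B$ is a constant vector. That part is separate from the invariance theorem and is not reproved here. One of its assertions, that the Haantjes tensor $\mathcal H$ of every such system vanishes, does not hold as stated in the arXiv version.

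To see this, take $n=6$, $B=0$, and
$$g=\begin{pmatrix}0&I\\-I&C\end{pmatrix},\qquad C=\begin{pmatrix}0&u^6&-u^5\\-u^6&0&u^4\\u^5&-u^4&0\end{pmatrix},\qquad S=\begin{pmatrix}0&\Lambda\\-\Lambda&0\end{pmatrix},$$
where $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ has distinct entries. Then $W^1=\lambda_1u^1+(\lambda_2-\lambda_3)u^5u^6$, and the Jacobian of $W$ at $u=0$ is $\operatorname{diag}(\Lambda,\Lambda)$. At that point the Nijenhuis tensor has the component
$$\mathcal N^1_{56}=(\lambda_2-\lambda_3)\,\frac{\partial^2W^1}{\partial u^5\partial u^6}=(\lambda_2-\lambda_3)^2,$$
and so $\mathcal H^1_{56}=(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)\,\mathcal N^1_{56}\ne0$.
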